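\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\E}{{\bf E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\cal T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf \Large All vanishing laws of the Lyapunov exponent in one dimensional
correlated disordered systems}\\
\vspace{.4in}
Abstract
\end{center}
We determine how the Lyapunov exponent $\gamma$ of a random product of
finitely many matrices in $SL_2(\R)$ can become small. It is given, up to a
factor controlled by the norms and the smallest probability, by an explicit
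finite dimensional expression. This is a sharp two-sided form of
Furstenberg's theorem. At every zero of $\gamma$ in a non-elementary analytic
family we obtain $\gamma\sim C\ep^{\alpha}$ or
$\gamma\sim C\ep^{\alpha}/\ln(1/\ep)$ with $C>0$, where $\alpha$ is read from
a cubic equation. No genericity or non-resonance condition is imposed. For
tight binding chains built from clusters, the law $(E-E_0)^{2n}$ of Kundu,
Giri and Ray becomes one of four possible behaviors at an exceptional energy
$E_0$, and the density of states is found in all four. For the symmetric
random trimer model we compute the coefficient at the degenerate exceptional
energy, and we exhibit a nondegenerate one at which the exponent is four.

\section{Introduction}
Disorder localizes the states of a one dimensional chain, and the Lyapunov
exponent $\gamma(E)$ measures how strongly. When the chain is assembled from
clusters, $\gamma$ can vanish at isolated exceptional energies $E_0$, as
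Dunlap, Wu and Phillips found for random dimers \cite{dwp}. Bovier \cite{bov}
expanded the invariant measure of that model in $\ep=E-E_0$ and obtained
$\gamma\propto\ep^2$. Kundu, Giri and Ray (KGR) \cite{kgr} extended the
expansion to general clusters and applied it to the symmetric random trimer
model (SRTM). They arrived at the law $\gamma\propto\ep^{2n}$, where $n$ is
the multiplicity of $E_0$ as a zero of the reflection amplitude of one
cluster. Their expansion is formal and stops at second order.

Several kinds of zeros have since been treated rigorously. Jitomirskaya,
Schulz-Baldes and Stolz \cite{jss} expanded $\gamma$ and the density of states
for two clusters whose transfer matrices at $E_0$ are non-resonant rotations.
Resonances, first met in \cite{kw,dg}, were analyzed in \cite{sb}. Jordan
blocks lead to fractional powers \cite{dg,ss,dks}, and they also govern the
mosaic model \cite{nx}. The continuum limit near the identity was solved in
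\cite{cltt}. Near diagonal matrices with zero mean growth there is an inverse
logarithmic law, predicted in \cite{dh} and proved under sign conditions on
the perturbation in \cite{gg,cggh,dss}. Each of these results starts from a
prescribed normal form. They do not tell whether other laws exist, and they do
not control the passage from one normal form to another. The closest uniform
statement known to us is due to Malicet \cite{mal}. For elliptic matrices near
rotations it bounds the distance to a conjugate of the rotation group by a
multiple of $\sqrt\gamma$.

We prove three results. Theorem \ref{t1} gives matching upper and lower bounds
on $\gamma$ for all finite families of matrices to which Furstenberg's theorem
applies. Theorem \ref{t2} gives the asymptotic law at every zero of $\gamma$
in every analytic family of this kind. Theorem \ref{t3} specializes to chains
and lists all possibilities. Generic instances of the laws in that list are in
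the works just cited. To our knowledge the first two theorems, and the
completeness of the list, are new.

The method compares $\gamma$ with the growth rate $\Lambda$ of the mean square
norm. That $\Lambda$ solves a cubic equation, and that $\gamma\approx\Lambda/4$
for random phases, is familiar from the theory of the Landauer resistance
\cite{ataf,pen}. We study the invariant measure in the basis defined by the
eigenvector belonging to $\Lambda$. In this basis one sees that there is only
one way for $\gamma/\Lambda$ to become small. We use the oscillatory sum
argument of Pastur and Figotin \cite{pf} and the diffusion approximation of
\cite{dg,sb,ss}. The picture of a random walk between two walls comes from
\cite{dh,gg,dss}, and a change of the integrand in Furstenberg's formula by a
coboundary is also used in \cite{dss}.

Section 2 sets up the formalism. Sections 3 and 4 analyze the invariant
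measure, and section 5 derives the two general theorems. Sections 6 and 7
treat exceptional energies and the density of states. Section 8 returns to the
SRTM, and section 9 is a summary.

\section{Formalism}
Consider the equation
\[
V_{n+1}\psi_{n+1}+V_n\psi_{n-1}+e_n\psi_n=E\psi_n,\qquad V_n>0 .
\]
There are finitely many kinds of cluster. Cluster $j$ is a string of $q_j$
pairs $(e_n,V_n)$, and successive clusters are drawn independently with
probabilities $p_j>0$. The vector $(V_n\psi_n,\psi_{n-1})$ is carried across
cluster $j$ by the ordered product $A_j(E)$ of the matrices
\begin{equation}\label{site}
\frac1{V_n}\mat{E-e_n}{-V_n^2}{1}{0}.
\end{equation}
The average over $j$ is written $\E$, and $\bar q=\E q$.

Until section 6 only the matrices matter. A {\em system} is a finite family
$(A_j,p_j)$ with $A_j\in SL_2(\R)$, $\|A_j\|\le K$ and $p_j\ge p_0$, where $K$
and $p_0>0$ are fixed. For the product $\Pi_n$ of $n$ independent factors put
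\[
\gamma=\lim\frac1n\E\ln\|\Pi_n\|,\qquad
\Lambda=\lim\frac1n\ln\E\|\Pi_n\|^2 .
\]
Then $2\gamma\le\Lambda\le2\ln K$. The inverse localization length of a chain
is $\gamma/\bar q$. The number $e^\Lambda$ is the spectral radius of
\[
\T Q=\E A^\top QA
\]
on the three dimensional space of symmetric matrices. As $\T$ preserves
positivity, $e^\Lambda$ is an eigenvalue with a positive semidefinite
eigenvector.

A system is {\em elementary} if its matrices preserve a line, an unordered
pair of lines, or a positive definite form. If they preserve a line, with
eigenvalues $a_j$, then $\gamma=|\E\ln|a||$. In the remaining elementary cases
$\gamma=0$. We use four known facts.

\medskip\noindent
(F1) A non-elementary system has $\gamma>0$ and a unique invariant probability
measure $\nu=\E A\nu$ on the projective line. It has no atoms, and for every
norm on $\R^2$ one has
$\gamma=\int\E\ln(\|Av\|/\|v\|)\,d\nu(v)$ \cite{bl}.

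\noindent
(F2) $\gamma$ is continuous in the matrices and the positive weights \cite{bv}.

\noindent
(F3) The mean relative entropy of $A_j\nu$ with respect to $\nu$ is at most
$2\gamma$ \cite{led}. By Pinsker's inequality, $A_j\nu-\nu$ has total
variation $O(\sqrt\gamma)$.

\noindent
(F4) The class of (globally) subanalytic sets and functions contains analytic
functions restricted to compact boxes. It is closed under algebraic operations
and first order definitions, and it admits selections. A subanalytic function
of $\ep>0$ either vanishes for small $\ep$ or is asymptotic to $C\ep^s$, with
$C\ne0$ and $s$ rational \cite{vdd}.

\medskip
We need a measure of how nearly a system preserves two lines. Let
\[
J=\mat0{-1}10,\qquad D_t=\mat{e^{t/2}}00{e^{-t/2}} .
\]
A {\em frame} consists of $M\in SL_2(\R)$ and labels $f_j\in\{0,1\}$ such that
\[
MA_jM^{-1}=\pm J^{f_j}B_j,\qquad B_j=\mat{a_j}{b_j}{c_j}{d_j},\qquad
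a_j,d_j>0 .
\]
An index with $f_j=1$ is a {\em flip}. The frame has size at most $R$ if all
$a_j,d_j\in[1/R,R]$. Put
\[
\xi_j=\tfrac12\ln(a_j/d_j),\qquad m=\E\xi,\qquad\sigma^2=\E\xi^2 .
\]
We require $\sigma>0$. For a family of numbers $y=(y_j)$ define
\[
[y]=\frac{\max_j|y_j|}{\sigma}+\frac{|\E y|}{\sigma^2},
\qquad\mbox{and set}\qquad\eta=[b]+[c],\qquad\ell=\ln\frac1\eta .
\]
The {\em defect} $\eta$ is positive if the system is non-elementary. Note that
$a_j=e^{\xi_j}\sqrt{1+b_jc_j}$ and $d_j=e^{-\xi_j}\sqrt{1+b_jc_j}$. Replacing
$M$ by $D_tM$ has the following effect:
\begin{equation}\label{diag}
(\xi_j,b_j,c_j)\mapsto
\begin{cases}(\xi_j,\,e^tb_j,\,e^{-t}c_j),&f_j=0,\\
(\xi_j-t,\,b_j,\,c_j),&f_j=1.\end{cases}
\end{equation}

We often consider sequences of systems and suppress the sequence index. After
passing to a subsequence, the index set is fixed and the $A_j$ and $p_j$
converge. A sequence of frames is {\em critical} if its size is bounded, its
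labels are fixed, $\eta\to0$ and $m/\sigma^2\to0$. The sign $\sim$ means that
the ratio tends to one. All systems in sections 3 and 4 are non-elementary.

\section{Equations for the invariant measure in the isotropic basis}
Let $\T Q=e^\Lambda Q$ with $Q\ge0$, $Q\ne0$. The kernel of $Q$ is invariant
under every $A_j$, so $Q>0$. Normalize $\det Q=1$ and conjugate by $Q^{1/2}$.
In the resulting {\em isotropic basis},
\begin{equation}\label{iso}
\E A^\top A=e^\Lambda I .
\end{equation}
Write $A_j=e^{\theta_jJ}e^{S_j}$ with $S_j$ symmetric and traceless. If $\R^2$
is identified with the complex plane, then $S_jv=\beta_j\bar v$ for a complex
number $\beta_j$. The trace and the traceless part of (\ref{iso}) are
$\E\cosh2|\beta|=e^\Lambda$ and $\E(\beta|\beta|^{-1}\sinh2|\beta|)=0$. Hence
\begin{equation}\label{beta}
\beta_j=O(\Lambda^{1/2}),\qquad\E|\beta|^2=\tfrac12\Lambda+O(\Lambda^2),
\qquad\E\beta=O(\Lambda^{3/2}).
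\end{equation}
For $v=e^{i\varphi}$ put $\zeta_j=\beta_je^{-2i\varphi}$. Then
$A_jv/v=e^{i\theta_j}(1+\zeta_j+\frac12|\zeta_j|^2+O(\Lambda^{3/2}))$. Taking
logarithms gives
\begin{align}
\ln|A_jv|&=\re\zeta_j+(\im\zeta_j)^2+O(\Lambda^{3/2}),\label{amp}\\
\arg A_jv-\varphi&=\theta_j+\im\zeta_j-\re\zeta_j\im\zeta_j
+O(\Lambda^{3/2}).\label{ph}
\end{align}
The amount of phase mixing is measured by $\Delta=|1-\E e^{4i\theta}|$.

\begin{prop}\label{p1}
If $\Delta>0$, then $\gamma=\frac14\Lambda\,(1+O(\sqrt{\Lambda/\Delta}))$.
\end{prop}
\begin{proof}
Let $\hat\nu=\int e^{4i\varphi}d\nu$. Since
$2(\im\zeta)^2=|\beta|^2-\re\zeta^2$, (F1), (\ref{beta}) and (\ref{amp}) give
$\gamma=\Lambda/4+O(\Lambda|\hat\nu|+\Lambda^{3/2})$. Invariance of $\nu$ and
(\ref{ph}) give
\[
(1-\E e^{4i\theta})\hat\nu
=4i\int e^{4i\varphi}\,\E\big((e^{4i\theta}-1)\im\zeta\big)d\nu+O(\Lambda).
\]
As $\E|e^{4i\theta}-1|^2\le2\Delta$, the right side is
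$O(\sqrt{\Lambda\Delta}+\Lambda)$. Together with $|\hat\nu|\le1$ this yields
$\hat\nu=O(\sqrt{\Lambda/\Delta})$. The error $\Lambda^{3/2}$ is absorbed
because $\Delta\le2$.
\end{proof}

Call a sequence {\em diffusive} at scale $\tau\to0$ if, in suitable bases and
with fixed labels,
\[
A_j=\pm J^{f_j}e^{Z_j},\qquad Z_j/\sqrt\tau\to X_j,\qquad\E Z/\tau\to X_0 .
\]
Regard the traceless matrices $X$ as linear vector fields, and put
${\cal L}=X_0+\frac12\sum_jp_jX_j^2$. If there are flips, replace $\cal L$ by
its average with its conjugate under $J$. Then $\cal L$ generates a linear
stochastic flow $g_t\in SL_2(\R)$, whose Lyapunov exponent we call
$\gamma_\infty$.

Let $\nu_\infty$ be a weak limit point of the measures $\nu$. Without flips,
Taylor's formula in the invariance equation gives
$\int{\cal L}F\,d\nu_\infty=0$ for smooth $F$ on the projective line. With
flips, the invariance equation at order zero gives $J\nu_\infty=\nu_\infty$,
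and the same conclusion follows by testing with $F+F\circ J$. The semigroup of
$\cal L$ preserves smoothness, so $\nu_\infty$ is invariant for it. By (F1),
along the subsequence concerned,
\begin{equation}\label{dif}
\gamma/\tau\to\int\chi\,d\nu_\infty,\qquad\chi={\cal L}\ln|v| .
\end{equation}

\begin{prop}\label{p2}
Suppose that $\Lambda\to0$ and $\Delta=O(\Lambda)$. A subsequence is diffusive
at scale $\Lambda$ in the isotropic basis, and along it
$\gamma/\Lambda\to\gamma_\infty$. If $\gamma_\infty=0$, it has critical frames
with $\sigma^2\sim\Lambda/2$.
\end{prop}
\begin{proof}
Reduce $\theta_j$ modulo $\pi/2$ to $\vartheta_j\in[-\pi/4,\pi/4)$. The real
and imaginary parts of $1-\E e^{4i\vartheta}$ show that
$\vartheta_j=O(\sqrt\Lambda)$ and $\E\vartheta=O(\Lambda)$. Thus
$A_j=\pm J^{f_j}e^{Z_j}$ with $Z_j=\vartheta_jJ+S_j+O(\Lambda)$, and a
subsequence is diffusive.

Let $\hat\beta_j=\lim\beta_j/\sqrt\Lambda$. By (\ref{amp}),
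$\chi(\varphi)=\E(\im\hat\beta e^{-2i\varphi})^2\ge0$. For a unit vector $v$,
$\ln|g_tv|$ equals $\int_0^t\chi(g_sv)ds$ plus a martingale with quadratic
variation $O(t)$. So the growth rate of $g_tv$ is almost surely nonnegative.
By Oseledets' theorem it is $\pm\gamma_\infty$, and hence it is
$\gamma_\infty$. Averaging over $\nu_\infty$ gives
$\int\chi\,d\nu_\infty=\gamma_\infty$ for every limit point. Now use
(\ref{dif}).

If $\gamma_\infty=0$, then $\chi$ has a zero. Rotate the basis to put it at
$\varphi=0$. Then all $\hat\beta_j$ are real, $\chi=\frac12\sin^22\varphi$,
and $\nu_\infty$ is carried by $\{0,\pi/2\}$. By (\ref{ph}), at both points
\[
{\cal L}F=\Big(\lim\frac{\E\vartheta}\Lambda\Big)F'
+\Big(\lim\frac{\E\vartheta^2}{2\Lambda}\Big)F'' .
\]
The derivatives of $F$ at these points are arbitrary, so both limits vanish.
For $B_j=e^{\vartheta_jJ}e^{S_j}$ we now have
\[
b_j=\im\beta_j-\vartheta_j+o(\Lambda),\quad
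c_j=\im\beta_j+\vartheta_j+o(\Lambda),\quad\xi_j=\re\beta_j+o(\Lambda).
\]
With (\ref{beta}) this gives $\sigma^2\sim\Lambda/2$, $m=o(\Lambda)$ and
$\eta\to0$.
\end{proof}

\section{The invariant measure in a frame with small defect}
Work in a frame of size at most $R$ with $\eta\le1/2$. We apply (F1) to all
the norms $|v|_t=|D_tv|$. With $x=\ln|v_2/v_1|$ one has
$|v|_t^2=2|v_1v_2|\cosh(t-x)$ and $|Jv|_t=|v|_{-t}$. Put
$\phi_t(v)=\E\ln(|Bv|_t/|v|_t)$. Then
\begin{equation}\label{id}
2\gamma=\int(\phi_t+\phi_{-t})\,d\nu,\qquad\mbox{and without flips}\qquad
\gamma=\int\phi_t\,d\nu .
\end{equation}
Define
\[
h(y)=\tfrac12\tanh y,\qquad
H(y)=\frac2{\sigma^2}\,\E\,\xi^2\!\int_0^1(1-s)\,h(y+2s\xi)\,ds .
\]
The function $H$ is an average of bounded translates of $h$. It increases from
$-\frac12$ to $\frac12$, and $\int|H-h|=O(1)$.

\begin{lemma}\label{l3}
For $|t|\le\ell$, with constants depending only on $R$ and $p_0$,
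\begin{equation}\label{phi}
\phi_t=2m\,h(t-x)+2\sigma^2H'(t-x)+O(\sigma^2e^{|t|-\ell}).
\end{equation}
Consequently $\gamma\le|m|+C\sigma^2/\ell$.
\end{lemma}
\begin{proof}
Let $\varrho=e^{|t|-\ell}\in[\eta,1]$. Then $D_tB_jD_{-t}=D_{2\xi_j}+F_j$ with
$F_j=O(\varrho\sigma)$ and $\E F=O(\varrho\sigma^2)$. Both $D_tB_jD_{-t}$ and
$D_{2\xi_j}$ are bounded and unimodular. So for a unit vector $e$,
\[
\ln|(D_{2\xi_j}+F_j)e|=\ln|D_{2\xi_j}e|+\langle e,F_je\rangle
+O(\sigma\|F_j\|+\|F_j\|^2).
\]
Hence $\phi_t=\E\ln|v|_{t+2\xi}-\ln|v|_t+O(\varrho\sigma^2)$. Taylor's formula
with integral remainder gives (\ref{phi}). For the last claim, integrate the
first identity of (\ref{id}) over $0\le t\le\ell$.
\end{proof}

This bound can be poor if the axes of the frame are badly placed, so we
optimize them. To treat both axes together write
\[
(a^+,b^+,c^+,d^+)=(a,b,c,d),\qquad(a^-,b^-,c^-,d^-)=(d,-c,-b,a).
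\]
Along a critical sequence, a {\em shift} is a pair $z^\pm=O(\eta)$. If there
are flips we also demand $z^+-z^-=O(\sigma^2\eta)$. Put $z_j^\pm=z^\pm$ if
$f_j=0$ and $z_j^\pm=z^\mp$ if $f_j=1$, and define
\begin{equation}\label{res}
r_j^\pm=b_j^\pm+a_j^\pm z^\pm-d_j^\pm z_j^\pm
=b_j^\pm+(a_j^\pm-d_j^\pm)z^\pm+f_jd_j^\pm(z^\pm-z^\mp).
\end{equation}
Since $[a-d]=O(1)$, we always have $[r^\pm]=O(\eta)$. The shift is
{\em improving} if $[r^\pm]=o(\eta)$ for both signs or, when there are no
flips, for at least one sign. A critical sequence is {\em reduced} if no
subsequence has an improving shift.

\begin{lemma}\label{l4}
A critical sequence of frames can be replaced by a reduced one, with $\sigma$
changed by a factor $1+o(1)$.
\end{lemma}
\begin{proof}
Mark the data of the given frame by $0$, and let $[\,\cdot\,]_0$ be the
bracket formed with $\sigma^0$. Among frames with the same labels and signs,
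minimize
\[
\Psi=[b]_0+[c]_0+[\xi-\xi^0]_0 .
\]
Far along the sequence, the frames with $\Psi\le\eta^0$ have bounded size, and
for them $\sigma\sim\sigma^0$, $\eta\to0$ and $m/\sigma^2\to0$. For a fixed
system they form a compact set. Otherwise some $M/\|M\|$ would converge to a
rank one matrix while all $MA_jM^{-1}$ stay bounded, and the kernel of that
matrix would be an invariant line. So minimizers exist and form a critical
sequence.

Suppose they have an improving shift. Take $(1,-z^-)$ and $(z^+,1)$, scaled to
determinant one, as new basis vectors. Matrix multiplication gives the new
entries:
\begin{align*}
(1+z^+z^-)\,\tilde b_j^\pm&=r_j^\pm-c_j^\pm z^\pm z_j^\pm,\\
(1+z^+z^-)(\tilde a_j^\pm-a_j^\pm)&=-z^\mp r_j^\pm-z_j^\pm c_j^\pm .
\end{align*}
Thus $[\tilde b^\pm]=[r^\pm]+O(\eta^3)$ and $[\tilde a^\pm-a^\pm]=O(\eta^2)$.
Because $a_j^\pm=1+O(\sigma)$, also $[\tilde\xi-\xi]=O(\eta^2)$. With flips
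the new defect is $o(\eta)$. Without flips $[\tilde b][\tilde c]=o(\eta^2)$,
and (\ref{diag}) makes both factors $o(\eta)$ without changing $\tilde\xi$. In
either case $\Psi$ drops by $(1+o(1))\eta$, a contradiction.
\end{proof}

The next lemma is the key step. It says that $\nu$ does not accumulate near
or beyond the walls $x=\pm\ell$.

\begin{lemma}\label{l5}
Along a reduced sequence, $\nu(|x|\ge\ell-L)\to0$ for each fixed $L$.
\end{lemma}
\begin{proof}
Use the coordinates $y^+=v_1/(\eta v_2)$ and $y^-=-v_2/(\eta v_1)$. The matrix
$J$ exchanges them, and $B_j$ acts on them by
\[
g_j^\pm(y)=\frac{a_j^\pm y+b_j^\pm/\eta}{d_j^\pm+\eta c_j^\pm y}.
\]
The event in question is $\{|y^+|\le e^L\}\cup\{|y^-|\le e^L\}$. Pass to a
subsequence along which the laws of $y^\pm$ converge vaguely to finite
measures $\nu^\pm$ on $\R$, and along which $\sigma$ and the bounded ratios
used below converge. If the lemma fails we may assume $\nu^+\ne0$. We
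construct an improving shift.

\smallskip\noindent(I) {\em $\sigma$ has a positive limit.}
The $g_j^\pm$ converge to increasing affine maps $G_j^\pm$. Lemma \ref{l3}
gives $\gamma\to0$. By (F3), $G_j^\pm$ carries $\nu^\pm$ to $\nu^\pm$ if
$f_j=0$ and to $\nu^\mp$ if $f_j=1$. In particular $\nu^-\ne0$ when there are
flips. An increasing affine map carries the smallest median of a measure to
the smallest median of its image. Let $z^\pm$ be $\eta$ times the smallest
median of $\nu^\pm$, with $z^-=0$ if $\nu^-=0$. This shift is improving.

\smallskip\noindent(II) {\em $\sigma\to0$.}
Put $\rho_j^\pm(y)=b_j^\pm/\eta\pm2\xi_jy$. Locally uniformly in $y$,
\[
g_j^\pm(y)-y=(1\pm\xi_j)\rho_j^\pm(y)-\eta c_j^\pm y^2+o(\sigma^2).
\]
The term $\eta c_j^\pm y^2$ is $o(\sigma)$, and its mean is $o(\sigma^2)$. Let
\[
U^\pm(y)=\lim\sigma^{-2}\E\rho^\pm(y)^2,\qquad
\omega^\pm=\lim\E b^\pm/(\eta\sigma^2).
\]
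Since $m=o(\sigma^2)$, for $F\in C_c^\infty(\R)$ we have, uniformly,
\[
\sigma^{-2}\E(F\circ g^\pm-F)\to
\tfrac12U^\pm F''+\big(\omega^\pm+\tfrac14(U^\pm)'\big)F' .
\]
Without flips, test the invariance equation with $F(y^+)$, and put
$(U,\omega)=(U^+,\omega^+)$. With flips, the equation at order zero gives
$\nu^+=\nu^-$. In that case test with the $J$-invariant function
$F(y^+)+F(y^-)$, and let $(U,\omega)$ be the average over the two signs.
Either way we obtain, in the sense of distributions,
\begin{equation}\label{fp}
\tfrac12(U\nu^+)'-(\omega+\tfrac14U')\nu^+=\Phi,
\end{equation}
where $\Phi$ is a constant and $U=4(y-y_0)^2+U_0$ with $U_0\ge0$.

On each component of $\{U>0\}$ the measure $\nu^+$ therefore has a smooth
density $P$. With $\Omega=\exp(-2\omega\int dy/U)$, equation (\ref{fp}) becomes
$(\Omega\sqrt U P)'=2\Phi\Omega/\sqrt U$. The component is unbounded. At
infinity $\Omega$ has a finite positive limit and $\sqrt U\sim2|y|$. Hence $P$
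is integrable only if $\Phi=0$ and $P=0$. So $U_0=0$ and $\nu^+$ is a point
mass at $y_0$. Then (\ref{fp}) forces $\omega=0$.

Without flips this says that $\rho_j^+(y_0)=o(\sigma)$ and
$\E\rho^+(y_0)=o(\sigma^2)$. So $z^+=\eta y_0$, $z^-=0$ is improving. With
flips we have $\rho_j^\pm(y_0)=o(\sigma)$ and $\omega^++\omega^-=0$. Take
\[
z^\pm=\eta\big(y_0-\sigma^2\omega^\pm/(2\E f)\big).
\]
In (\ref{res}) the mean of the last term is
$-\eta\sigma^2(\omega^\pm+o(1))$, and the mean of the other two is
$\eta\sigma^2(\omega^\pm+o(1))$. Also $r_j^\pm=o(\eta\sigma)$. This shift is
improving too.
\end{proof}

\begin{prop}\label{p6}
Along a reduced sequence without flips,
\begin{equation}\label{coth}
\gamma\sim m\coth(m\ell/\sigma^2),
\end{equation}
where the right side means $\sigma^2/\ell$ if $m=0$. With flips,
$\gamma\sim\sigma^2/\ell$, and one can make $m=0$ while changing $\sigma$ and
$\eta$ by factors $1+o(1)$.
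\end{prop}
\begin{proof}
With flips, apply (\ref{diag}) with $t=m/\E f=o(\sigma^2)$. This makes $m=0$,
changes $\sigma$ and $\eta$ as stated, and moves $x$ by $o(1)$. The conclusion
of Lemma \ref{l5} persists.

In both cases put $\lambda=m/\sigma^2$ and $S=\ell-L$. The main terms of
(\ref{phi}) equal $2\sigma^2(H'+\lambda H)+2m(h-H)$. Multiply (\ref{id}) by
$e^{\lambda t}$ and integrate over $|t|\le S$. With flips $\lambda=0$, so the
first identity of (\ref{id}) suffices. We find
\begin{align*}
\gamma\,\frac{\sinh\lambda S}{\lambda}
={}&\sigma^2\int\big(e^{\lambda S}H(S-x)-e^{-\lambda S}H(-S-x)\big)d\nu\\
&+O\big((|m|+\sigma^2e^{-L})\cosh\lambda S\big).
\end{align*}
By Lemma \ref{l5}, $\int H(\pm S-x)d\nu\to\pm\frac12$. Hence
$\gamma=m\coth(\lambda S)(1+o(1)+O(e^{-L}))$. Concavity gives
$S/\ell\le\tanh(\lambda S)/\tanh(\lambda\ell)\le1$, so $S$ may be replaced by
$\ell$. Finally let $L\to\infty$.
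\end{proof}

\section{Calculation of the Lyapunov exponent}
We first show that the regimes studied so far exhaust all possibilities.

\begin{prop}\label{p7}
Let $\gamma\to0$ along a sequence of non-elementary systems. Along a
subsequence, either $\gamma/\Lambda$ has a positive limit, or there are
reduced frames for which $\sigma^2/\Lambda$ has a finite positive limit.
\end{prop}
\begin{proof}
By Lemma \ref{l4} it is enough to produce critical frames. If $\Lambda\to0$,
we may assume that $\Lambda/\Delta\to0$ or that $\Delta=O(\Lambda)$, and
Proposition \ref{p1} or \ref{p2} applies.

Otherwise we may assume that the limit system has $\Lambda>0$. By (F2) it has
$\gamma=0$. So it is elementary and preserves no positive definite form. If it
preserves a line, make it upper triangular. Then $m=0$ because $\gamma=0$, and
$\sigma>0$ because products of shears grow only polynomially. In this basis
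the sequence has $b_j=O(1)$ and $c_j\to0$. Formula (\ref{diag}) with
$e^t=\max_j|c_j|^{1/2}$ gives critical frames.

If no line is preserved, take the invariant pair of lines as axes. The limit
matrices are $\pm J^{f_j}D_{2\xi_j}$, with at least one flip. Use (\ref{diag})
to make $m=0$. Then $\sigma>0$, since otherwise all matrices would be
rotations. This fixed basis gives critical frames.
\end{proof}

Define
\[
\Theta_R=\min\Big\{\Lambda,\ \inf\Big(|m|+\frac{\sigma^2}{\ln(1/\eta)}\Big)\Big\},
\]
where the infimum runs over the frames of size at most $R$ with $\eta\le1/2$,
and is $+\infty$ if there are none. Put
$\kappa(A,B)=\tr(ABA^{-1}B^{-1})-2$. Let $\kappa_*$ be the largest value of
$|\kappa(A^2,B^2)|$ when $A$ and $B$ are products of one or two of the $A_j$.

\begin{theorem}\label{t1}
There are $R$ and $C$, depending only on $K$ and $p_0$, such that every
non-elementary system satisfies
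\begin{equation}\label{main}
C^{-1}\Theta_R\le\gamma\le C\,\Theta_R
\end{equation}
and
\begin{equation}\label{expl}
\frac{\Lambda}{C\ln(2+1/\kappa_*)}\le\gamma\le\frac\Lambda2 .
\end{equation}
\end{theorem}
\begin{proof}
For any fixed $R$ the upper bounds follow from $2\gamma\le\Lambda$ and Lemma
\ref{l3}. If the lower bound in (\ref{main}) failed for all $R$ and $C$, there
would be a sequence whose $n$th member has $\gamma<\Theta_n/n$. Then
$\gamma/\Lambda\to0$, so Proposition \ref{p7} supplies reduced frames. Since
$\coth s\ge\max(1,1/s)$ for $s>0$, Proposition \ref{p6} gives frames of
bounded size with $\eta\to0$ and
\[
\gamma\ge(\tfrac12+o(1))(|m|+\sigma^2/\ell).
\]
For large $n$ these frames compete in $\Theta_n$, a contradiction.

A sequence violating (\ref{expl}) for every $C$ also has
$\gamma/\Lambda\to0$. As above, $\gamma\ge c\Lambda/\ell$ along a subsequence,
for some $c>0$. In a critical frame the squares $A^2$ and $B^2$ are diagonal
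up to $O(\eta)$. Hence $\kappa_*=O(\eta)$ and $\ell=O(\ln(2+1/\kappa_*))$,
which is again a contradiction.
\end{proof}

\begin{theorem}\label{t2}
Let $A_j(\ep)\in SL_2(\R)$ and $p_j(\ep)>0$ be real analytic near $\ep=0$.
Suppose that $\gamma(0)=0$ and that the system is non-elementary for small
$\ep>0$. Then $\Lambda\sim\Lambda_*\ep^\alpha$ as $\ep\downarrow0$, where
$\Lambda_*>0$ and $\alpha\ge0$ is a multiple of $\frac12$ or of $\frac13$. For
some $C>0$, either
\[
\gamma\sim C\ep^\alpha\qquad\mbox{or}\qquad
\gamma\sim\frac{C\ep^\alpha}{\ln(1/\ep)} .
\]
\end{theorem}
\begin{proof}
The number $e^\Lambda>1$ is a root of a monic cubic with analytic
coefficients. Puiseux's theorem gives the statement on $\Lambda$.

By (F4) the isotropic basis may be chosen subanalytic in $\ep$. Then
$\Lambda/\Delta$, the labels, and the rescaled matrices in Proposition
\ref{p2} have limits as $\ep\downarrow0$, the first possibly infinite. So the
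alternative in Proposition \ref{p7} holds without passing to a subsequence.
Its first case gives $\gamma\sim C\ep^\alpha$, with $C=\Lambda_*/4$ or
$C=\gamma_\infty\Lambda_*$.

In the second case the critical frames constructed above are subanalytic. So
is a suitable choice of the minimizers in Lemma \ref{l4}, since $\Psi$
involves the logarithm only on a compact interval. By (F4),
$\ell\sim s\ln(1/\ep)$ for a rational $s>0$, and $m/\sigma^2$ is bounded by a
positive power of $\ep$. Thus $m\ell/\sigma^2\to0$, and Proposition \ref{p6}
gives $\gamma\sim\sigma^2/(s\ln(1/\ep))$. Here $\sigma^2/\Lambda$ has a finite
positive limit.
\end{proof}

The hypothesis excludes only the explicit cases of section 2. Indeed, by (F4)
a family that fails to be non-elementary for small $\ep>0$ is elementary for
all small $\ep>0$.

A power and a logarithm can occur together. Take
\[
A_\pm=\exp\mat{\pm\ep}{\ep^3}{\ep^3}{\mp\ep}
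\]
with equal weights. The standard basis is a frame with $m=0$, $\sigma\sim\ep$
and $\eta\sim2\ep$. It is reduced, because $\E r^\pm=\E b^\pm$ for every
shift. Hence $\gamma\sim\ep^2/\ln(1/\ep)$.

\section{Exceptional energies}
We return to chains, and call any zero $E_0$ of $\gamma$ exceptional. We assume
only that some two of the $A_j(E)$ do not commute for all $E$. Grouping
clusters in pairs if necessary, we take $q_j\ge2$.

The system is then elementary at only finitely many energies. At such an
energy either some $\tr A_j$ vanishes or all $\kappa(A_j,A_{j'})$ vanish. The
traces are nonconstant polynomials. For a rotation $A=e^{\theta J}$ and
$B=e^{\theta'J}e^S$, direct multiplication gives
\begin{equation}\label{kap}
\kappa(A,B)=4\sin^2\theta\,\sinh^2\|S\| .
\end{equation}
So if the polynomial $\kappa(A_j,A_{j'})$ vanished identically, the two
matrices would commute throughout a band of the periodic chain made of cluster
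$j$, and hence for all $E$.

Differentiating the product of the matrices (\ref{site}) gives
\begin{equation}\label{mono}
A_j(E_0+\ep)=A_j(E_0)\big(I-\ep JW_j+O(\ep^2)\big).
\end{equation}
Here $\langle v,W_jv\rangle$ is the sum of $\psi_n^2$ over the cluster, for
the solution with initial vector $v$. It is positive definite because
$q_j\ge2$. Equation (\ref{mono}) holds in every unimodular basis.

\begin{theorem}\label{t3}
At an exceptional energy one of the following cases holds, in a suitable
unimodular basis. Below, $C>0$ and $n$ is a positive integer.

\smallskip\noindent{\rm(I)} The $A_j(E_0)$ are rotations. Then
$\gamma\sim\Lambda/4\sim C\ep^{2n}$.

\smallskip\noindent{\rm(II)}
$A_j(E_0)=\pm\left(\begin{smallmatrix}1&s_j\\0&1\end{smallmatrix}\right)$ with
$\E s\ne0$. Put $w=\E W_{11}$. On the side $\ep\E s<0$ one has
$\gamma\sim|w\ep\E s|^{1/2}$. On the other side
$\gamma\sim\Lambda/4\sim C|\ep|^n$.

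\smallskip\noindent{\rm(III)} The matrices have the same form, with $\E s=0$
and $\E s^2>0$. Then
\[
\gamma\sim c_0\,(w^2\E s^2)^{1/3}|\ep|^{2/3},\qquad
c_0=\frac{6^{1/3}\sqrt\pi}{2\Gamma(1/6)} .
\]

\noindent{\rm(IV)} There is a frame at $E_0$ with $m=0$ and $\sigma>0$, in
which either {\rm(a)} all $B_j$ are diagonal, flips being allowed, or {\rm(b)}
there are no flips and the $B_j$ are upper triangular with only one common
invariant line. Then $\gamma\sim\sigma^2/\ln(1/|\ep|)$ in case {\rm(a)}, and
$\gamma\sim2\sigma^2/\ln(1/|\ep|)$ in case {\rm(b)}.
\end{theorem}
\begin{proof}
The system at $E_0$ is elementary. The discussion in the proof of Proposition
\ref{p7} shows that it consists of rotations, consists of shears, or falls
under (IV).

\smallskip\noindent(I) We prove slightly more. Let $A_j(\delta)$ be analytic
and non-elementary for small $\delta\ne0$. Suppose that the $A_j(0)$ are
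rotations and that $Y=\E A(0)^{-1}A'(0)$ has $\det Y>0$. We claim that
$\gamma\sim\Lambda/4\sim C\delta^{2n}$. By (\ref{mono}) this covers (I).

The eigenvalues of $\T(0)$ are $1$ and $\E e^{\pm2i\theta}$. Unless all
$A_j(0)=\pm I$, the eigenvalue $1$ is simple, with eigenvector $I$. If all
$A_j(0)=\pm I$, consider instead $(\T-1)/\delta$, whose value at $0$ is
$Q\mapsto Y^\top Q+QY$. It has the simple eigenvalues $0$ and
$\pm2i\sqrt{\det Y}$, and its kernel is spanned by a definite form. In both
cases $\T(\delta)$ has an analytic positive definite eigenvector, and the
eigenvalue of such a vector is $e^\Lambda$. So the isotropic basis, and with
it $\theta_j$ and $\beta_j$, can be taken analytic. By (\ref{beta}),
$\Lambda\sim2\E|\beta|^2$. This is asymptotic to a positive multiple of
$\delta^{2n}$, where $n\ge1$ is the least order of vanishing of the $\beta_j$.

The $J$-component of $A_j^{-1}A_j'$ in the isotropic basis at $\delta=0$ is
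$\theta_j'(0)$. The motion of the basis contributes a term
$A_j^{-1}\Xi A_j-\Xi$, which has no $J$-component because $A_j(0)$ is a
rotation. Thus $\E\theta'(0)$ is the $J$-component of a conjugate of $Y$. It
is nonzero since $\det Y>0$. So either $\Delta(0)>0$ or
$\Delta\sim4|\E\theta'(0)\,\delta|$. In both cases $\Lambda/\Delta\to0$, and
Proposition \ref{p1} proves the claim.

\smallskip\noindent(II) Conjugate by $D_{\ln\delta}$ and absorb the signs. By
(\ref{mono}), for $|\ep|\le\delta\le1$,
\begin{equation}\label{par}
A_j=\mat1{\delta s_j}{-(\ep/\delta)(W_j)_{11}}1+O(\ep).
\end{equation}
Take $\delta=|\ep|^{1/2}$. For each sign of $\ep$ the matrices are analytic in
$\delta$, with $A_j(0)=I$ and $\det Y=w\,\E s\,\operatorname{sgn}\ep$. If
$\det Y>0$, the claim proved in (I) applies.

If $\det Y=-\mu^2$ with $\mu>0$, the eigenvalues of $(\T-1)/\delta$ tend to
$0$ and $\pm2\mu$. So $\Lambda\sim2\mu\delta$. The logarithms $Z_j$ of the
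$A_j$ satisfy the basis independent relations
\[
\tr Z_jZ_{j'}=O(\Lambda^2),\qquad\tr(\E Z)^2\sim\Lambda^2/2 .
\]
Pass to the isotropic basis. From
$2\cos\theta_j\cosh|\beta_j|=\tr A_j=2+O(\Lambda^2)$ we get
$\theta_j=O(\sqrt\Lambda)$. Then $\E Z=(\E\theta)J+O(\Lambda)$, and
$\tr(\E Z)^2>0$ forces $\E\theta=O(\Lambda)$. Proposition \ref{p2} applies
without flips. Every limit has $\tr X_jX_{j'}=\tr X_jX_0=0$ and
$\tr X_0^2=\frac12$. In an eigenbasis of $X_0$ the $X_j$ are therefore all
strictly upper or all strictly lower triangular. The flow $g_t$ is triangular
with diagonal $e^{\pm t/2}$. Hence $\gamma_\infty=\frac12$ and
$\gamma\sim\mu\delta$.

\smallskip\noindent(III) Take $\delta=|\ep|^{1/3}$ in (\ref{par}). The family
is diffusive at scale $\delta^2$, with the limit flow
\[
dv_1=(\E s^2)^{1/2}v_2\,d{\cal B}_t,\qquad dv_2=\mp w\,v_1\,dt,
\]
where $\cal B$ is a Brownian motion. So $v_2$ solves the zero energy
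Schr\"odinger equation with a white noise potential of variance
$g=w^2\E s^2$. This equation has a unique invariant measure on the projective
line and the Lyapunov exponent $c_0g^{1/3}$ \cite{dg,cltt}. Apply (\ref{dif}).

\smallskip\noindent(IV) In case (a) keep the basis fixed. By (\ref{mono}),
every $b_j^\pm/\ep$ has a positive limit and $m=O(\ep)$. The frames are
critical, and $\eta$ is of order $|\ep|$. An improving shift would give limit
points $y^\pm$ of $z^\pm/\ep$. Without flips, (\ref{res}) would give
$(d_j^\pm-a_j^\pm)y^\pm>0$ for all $j$ and one choice of sign. This is
impossible because $\xi_j$ takes both signs. A flip $j$ would give both
$d_jy^->a_jy^+$ and $a_jy^+>d_jy^-$. So the frames are reduced, and
Proposition \ref{p6} applies with $\ell\sim\ln(1/|\ep|)$.

In case (b) use (\ref{diag}) with $e^t=|\ep|^{1/2}$, so that $\eta$ is of
order $|\ep|^{1/2}$. The sign argument again excludes $[r^-]=o(\eta)$. If
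$[r^+]=o(\eta)$, there would be a number $y$ with $b_j+(a_j-d_j)y=0$ at $E_0$
for all $j$, and so a second invariant line. Proposition \ref{p6} now applies
with $\ell\sim\frac12\ln(1/|\ep|)$.
\end{proof}

\section{Density of states at the exceptional energies}
Let $N(E)$ be the integrated density of states per site, and put
${\cal N}(t)=N(E_0+t)-N(E_0-t)$.

\begin{prop}\label{p8}
In case {\rm(I)}, $N'(E_0)=\E\tr W/(2\pi\bar q)$, where $W_j$ is written in
the limit of the isotropic bases. In the other cases, as $t\downarrow0$,
\[
\bar q\,{\cal N}(t)\sim
\begin{cases}
\pi^{-1}|wt\,\E s|^{1/2}&{\rm(II)},\\
2\sqrt3\,\pi^{-1}\gamma(E_0+t)&{\rm(III)},\\
\gamma(E_0+t)/\ln(1/t)&{\rm(IV)}.
\end{cases}
\]
\end{prop}
\begin{proof}
By the oscillation theorem (see \cite{jss}), the mean increase of $\varphi$
per cluster is a constant minus $\pi\bar qN(E)$. In case (I), (\ref{ph}) shows
that it is $\E\theta+O(\ep^2)$. By the proof of Theorem \ref{t3},
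$\theta_j'(0)$ is the $J$-component of $-JW_j$, which is $-\frac12\tr W_j$.
This proves the first claim.

For the rest put $g(y)=\gamma(E_0+iy)$. The Thouless formula \cite{pf} states
that $\gamma(z)=\bar q\int\ln|z-E|\,dN(E)$ plus a constant. As
$\gamma(E_0)=0$, it gives
\begin{equation}\label{th}
\bar q\int_0^\infty\frac{y^2{\cal N}(t)}{t(t^2+y^2)}\,dt=g(y)
=\frac1\pi\int_\R\frac{y\,\gamma(E_0+t)}{t^2+y^2}\,dt .
\end{equation}
Suppose that $\gamma(E_0+t)+\gamma(E_0-t)\sim ct^\alpha$ with $0<\alpha<1$.
The right side gives $g\sim cy^\alpha/(2\cos\frac{\pi\alpha}2)$. As $\cal N$
is increasing, the left side gives ${\cal N}(t)=O(t^\alpha)$. By Helly's
theorem the functions $t\mapsto\bar q\,{\cal N}(yt)/y^\alpha$ have limit
points as $y\to0$. By dominated convergence each limit point has the same
transform (\ref{th}) as $(c/\pi)\tan(\frac{\pi\alpha}2)t^\alpha$. This is a
Stieltjes transform in $t^2$, so the two functions coincide. Cases (II) and
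(III) follow.

In case (IV), $\gamma\sim c/\ln(1/|\ep|)$. Fix $\delta\in(0,1)$. The region
outside $y^{1+\delta}<|t|<y^{1-\delta}$ contributes $O(y^\delta)$ to the right
side of (\ref{th}). As $\delta$ is arbitrary, $g\sim c/\ln(1/y)$. Put
$G(y)=\bar q\int_0^y{\cal N}(t)\,dt/t$. The left side gives
\[
G(y^{1+\delta})/(1+y^{2\delta})\le g(y)\le G(y^{1-\delta})+O(y^{2\delta}).
\]
Hence $G(e^{-s})=\bar q\int_s^\infty{\cal N}(e^{-s'})ds'\sim c/s$. The
integrand is monotone. Comparing the values at $s$ and $(1\pm\delta)s$ gives
$\bar q\,{\cal N}(e^{-s})\sim c/s^2$.
\end{proof}

Thus every exceptional energy of type (IV) carries the singularity found by
Dyson for random hopping \cite{dys,kv}.

\section{Two clusters and the symmetric random trimer model}
For two matrices the constant in case (I) follows from the identity
\begin{equation}\label{det}
\det(1-\T)=-2p_1p_2\,\kappa(A_1,A_2).
\end{equation}
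To prove it, let $\T_jQ=A_j^\top QA_j$. Both $1-\T_j$ are singular. So the
left side is $p_1^2p_2\tr(\operatorname{adj}(1-\T_1)(1-\T_2))$ plus the term
with the indices exchanged. For matrices as in (\ref{kap}) this trace is
$4\sin^2\theta\,(1-\cosh2\|S\|)=-2\kappa$. By conjugation and analyticity the
equality holds for all pairs, and (\ref{det}) follows.

Dividing by the factors belonging to the two other eigenvalues of $\T$, we
obtain in case (I)
\begin{equation}\label{two}
\gamma\sim\frac{p_1p_2\,\kappa(A_1(E),A_2(E))}{2{\cal D}} .
\end{equation}
Here ${\cal D}=|1-\E e^{2i\theta}|^2$ at $E_0$, unless both matrices are
$\pm I$, in which case ${\cal D}=4\ep^2\det\E W$. This extends the formula of
\cite{jss} to all resonances, and it gives the leading term whatever its
order.

In the SRTM the host consists of three free sites. The guest has site energies
$v,u,v$ and internal hopping $V_0$, and $p_1=p_2=\frac12$. Let
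$T_s=\left(\begin{smallmatrix}s&-1\\1&0\end{smallmatrix}\right)$, $x=E-v$ and
$y=(E-u)/V_0^2$. Then
\begin{align*}
A_1&=T_E^3=(E^2-1)T_E-EI,\\
A_2&=T_xT_yT_x=(xy-1)T_E-yI+\operatorname{diag}(P,0),
\end{align*}
with $P=y(1-vx)+v-x$. The equation $P=0$ is the quadratic equation of KGR for
the exceptional energies. Since $\kappa(A,B)=-\det(AB-BA)$,
\begin{equation}\label{srtm}
\kappa(A_1,A_2)=(E^2-1)^2P^2 .
\end{equation}

Take $u=(1+V_0^2)v$ and $E_0=v=2\cos k$, with $0<|v|<2$. Then
$A_2(E_0)=T_v^{-1}$, so the rotation angles are $3k$ and $-k$, and
\[
{\cal D}=\tfrac14(4-v^2)\big(v^2+(4-v^2)(1-v^2)^2\big).
\]
The exceptional energy is degenerate when $V_0^2(1-v^2)=1$. There
$P=-v(1-v^2)\ep^2$, and the inverse localization length is
\[
\frac\gamma3\sim
\frac{v^2(1-v^2)^4}{6(4-v^2)\big(v^2+(4-v^2)(1-v^2)^2\big)}\,\ep^4 .
\]
This confirms the quartic law of KGR and supplies its coefficient.

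For $v=1$ and any $V_0$, the zero of $P=\ep(1-\ep)/V_0^2$ is simple. The first
factor in (\ref{srtm}) vanishes as well, and (\ref{two}) gives
\[
\frac\gamma3\sim\frac{2\,\ep^4}{9V_0^4}.
\]
So the exponent is not always twice the multiplicity of the zero of the
reflection amplitude.

Finally, $\tr W_j=\sum|\psi_n|^2/\sin k$, where $\psi$ enters the cluster as
the plane wave $e^{ikn}$. On the guest at $E=v$ the three values of
$|\psi_n|^2$ are $1$, $V_0^{-2}$ and $1$. Proposition \ref{p8} gives
\[
N'(v)=\frac{5+V_0^{-2}}{6\pi\sqrt{4-v^2}} .
\]
This agrees with KGR at the degenerate energy. For $V_0=1$ it equals the
density of states of the perfect chain, which corrects the value given there.

\section{Summary}
The Lyapunov exponent of finitely many random matrices in $SL_2(\R)$ is
comparable to the second moment exponent $\Lambda$, except when the matrices
nearly preserve a pair of lines in a suitable basis. In that situation it is
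given by Proposition \ref{p6}. This yields a uniform two-sided estimate and
the asymptotic law at every zero of an analytic family. For a chain of
clusters, $\gamma$ vanishes like an integer power, a square root, a power
$2/3$ or an inverse logarithm, and the density of states has the corresponding
behavior.

The constants in Theorem \ref{t1} come from a compactness argument and are not
explicit. In the diffusive and logarithmic regimes we obtain the leading term
only, whereas \cite{sb,ss,gg,dss} give error terms under their hypotheses.
Infinitely many kinds of cluster have not been considered.

\end{document}
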